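\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\K{\mathbb{K}}
\def\A{\check{\mathbb{A}}}
\def\rE{\mathrm{E}}
\def\rP{\mathrm{P}}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sL{\mathsf{L}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bu{\boldsymbol{u}}
\def\bb{\boldsymbol{b}}
\def\bd{\boldsymbol{d}}
\def\bw{\boldsymbol{w}}
\def\ba{\boldsymbol{\alpha}}
\def\bX{\check{\boldsymbol{X}}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title{\bf A short proof of the determinantal property\\
of the elliptic Dyson model}
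\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elliptic Dyson model with $\beta=2$, eDYS$^{(2)}$, is a system of
Brownian particles on a circle whose time-dependent drift is built from
Jacobi's theta function. Katori showed that it is determinantal for its
observables when it starts without multiple points, and found the
correlation kernel. We give a short and self-contained proof.
The martingale functions in the kernel are theta functions of order $N$
at every time. By Liouville's theorem, their determinant is therefore
proportional to the product of theta functions which defines the drift.
The drift does not see the factor of proportionality, so this factor need
not be computed. One reflection and the identity
$\det(I+AB)=\det(I+BA)$ finish the proof. Weierstrass functions,
Dedekind's function, modular transformations and explicit evaluations of
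elliptic determinants are not used.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an integer $N\ge2$ and real numbers $r>0$, $t_*>0$, and put
$\epsilon=(-1)^N$. If the transition density of Brownian motion (BM) is
wrapped around a circle of radius $r$ with weight $\epsilon$ for each turn,
one obtains
\begin{equation}\label{eqn:p}
p(t,x|y)=\sum_{w\in\Z}\epsilon^w\,
\frac{e^{-(x+2\pi rw-y)^2/2t}}{\sqrt{2\pi t}}
=\frac1{2\pi r}\sum_{n\in\Z+N/2}e^{in(x-y)/r-n^2t/2r^2},\qquad t>0.
\end{equation}
For $\bx=(x_1,\dots,x_N)$ write $\overline{x}=\sum_jx_j-\kappa_N$, where
$\kappa_N=\pi r(N-1)$ for even $N$ and $\kappa_N=\pi r(N-2)$ for odd $N$.
With Jacobi's function $\vartheta_1$ (Appendix \ref{app:theta}), set for
$t\in[0,t_*)$
\begin{equation}\label{eqn:Theta}
\theta_t(z)=\vartheta_1\left(\frac{z}{2\pi r};
\frac{iN(t_*-t)}{2\pi r^2}\right),\qquad
\Theta(t,\bx)=\theta_t(\overline{x})\prod_{1\le j<k\le N}\theta_t(x_k-x_j).
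\end{equation}
The function $\Theta(t,\cdot)$ is positive in the polytope
\[
\A=\{\bx\in\R^N:\ x_1<\dots<x_N<x_1+2\pi r,\ \ 0<\overline{x}<2\pi r\}
\]
and vanishes on its boundary.

The {\it elliptic Dyson model} eDYS$^{(2)}$ of Katori \cite{Kat15,Kat16} is
defined by the stochastic differential equation (SDE)
\begin{equation}\label{eqn:SDE}
\bX(t)=\bu+\boldsymbol{B}(t)+\int_0^t\nabla\log\Theta(s,\bX(s))\,ds,
\qquad \bu\in\A,\quad t\in[0,t_*),
\end{equation}
where $\boldsymbol{B}$ is a standard BM in $\R^N$. The coordinates
$X_j(t)=\check X_j(t)$ mod $2\pi r$ form a configuration
$\Xi(t)=\sum_j\delta_{X_j(t)}$ on $[0,2\pi r)$. We put $\xi=\Xi(0)$ and
denote the expectation by $\E^\xi$. For $1\le k\le N$ let
\begin{equation}\label{eqn:M}
\Phi_k(z)=\frac{\theta_0(\overline{u}+z-u_k)}{\theta_0(\overline{u})}
\prod_{\ell\ne k}\frac{\theta_0(z-u_\ell)}{\theta_0(u_k-u_\ell)},
\qquad
\cM_k(t,z)=\widetilde{\rE}\big[\Phi_k(z+i\widetilde b(t))\big],
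\end{equation}
where $\widetilde{\rE}$ averages over a one-dimensional BM $\widetilde b$
started at $0$. Theorem 4.7 of \cite{Kat16} says that $\Xi$ is determinantal,
for the class of functionals called {\it observables}, with the kernel
\begin{equation}\label{eqn:K}
\K^\xi(s,x;t,y)=\sum_{k=1}^Np(s,x|u_k)\,\cM_k(t,y)-\1(s>t)\,p(s-t,x|y).
\end{equation}
Our purpose is to prove this theorem more simply.

\medskip
\noindent{\bf The known proof}

\smallskip\noindent
The argument of \cite{Kat16} goes from the product $\Theta$ to a determinant.
The Kolmogorov equation is transformed into a Schr\"odinger-type equation by
an identity for the Weierstrass functions, and the ground energy is integrated
to a power of Dedekind's function. The resulting martingale is rewritten as a
determinant, first by Forrester's evaluations
\cite[Proposition 5.6.3]{For10} and then, through \cite{Kat15}, by those of
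Rosengren and Schlosser \cite{RS06}. The martingale property of $\cM_k$ is
obtained from Jacobi's imaginary transformation and an $N$-fold series.
Finally Theorem 1.3 of \cite{Kat14}, whose proof is a combinatorial expansion
over cycles of permutations, is applied to an auxiliary signed process.
We know of no other proof. The later paper \cite{Kat17} treats the other
affine root systems, again by explicit determinant evaluations, and
\cite{Kat19} treats bridges between special configurations.

\medskip
\noindent{\bf The present proof and its sources}

\smallskip\noindent
We go in the opposite direction, and start from
\begin{equation}\label{eqn:D}
\cD(t,\bx)=\det_{1\le j,k\le N}[\cM_k(t,x_j)].
\end{equation}
A single Fourier series shows both that $\cM_k$ solves the backward heat
equation and that it has the same quasi-periodicity as $\Theta(t,\cdot)$
{\it at every time}. Hence $\cD$ is space-time harmonic and
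$\cD=c(t)\Theta$. The SDE involves only $\nabla\log\Theta=\nabla\log\cD$,
so the value of $c(t)$ is irrelevant. This observation replaces all the
special-function calculations listed above.

The individual tools are not new. The Fourier description of theta functions
of order $N$ is classical, and the Liouville argument is that of
\cite[Proposition 3.4]{RS06}. Determinantal martingales come from
\cite{KT13,Kat14}; see also \cite{Ass22} for backward flows of polynomials.
The reflection argument is that of \cite{KM59,GZ92}, and it appears in
\cite{Kat16} as well. For Doob transforms in Weyl chambers see
\cite{Gra99,Def14}. The passage to a Fredholm determinant follows the proofs
of the Eynard--Mehta theorem \cite{EM98} by Tracy and Widom
\cite[Sec.~II]{TW04} and Johansson \cite{Joh05}. All these steps are carried
out below. We assume only textbook analysis and stochastic calculus, and the
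facts in Appendix \ref{app:theta}.

In Sec.~\ref{sec:heat} we prove $\cD=c(t)\Theta$ (Proposition \ref{thm:D}).
In Sec.~\ref{sec:det} we deduce the determinantal martingale representation
(Proposition \ref{thm:DMR}) and the theorem (Theorem \ref{thm:main}).
The role of the observables is discussed in Sec.~\ref{sec:remarks}.
Appendix \ref{app:obs} checks that our class of observables contains that of
\cite{Kat16}. By the scaling $x\mapsto x/r$, $t\mapsto t/r^2$, we may and do
assume $r=1$ from now on.

\section{Theta Functions and the Backward Heat Equation}\label{sec:heat}

For $t\in[0,t_*)$ put $\omega_t=iN(t_*-t)$. Let $V_t$ be the space of entire
functions $f$ with
\begin{equation}\label{eqn:V}
f(z+2\pi)=\epsilon f(z),\qquad
e^{iN(z+\omega_t/2)}f(z+\omega_t)=-\epsilon f(z).
\end{equation}
As a function of $z=x_j$, $\Theta(t,\bx)$ is a constant multiple of
$\prod_{\ell=1}^N\theta_t(z-z_\ell)$, where $z_\ell=x_\ell$ for $\ell\ne j$
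and $\sum_\ell z_\ell=\kappa_N$. Since $e^{i\kappa_N}=-1$,
(\ref{eqn:quasi}) shows that it belongs to $V_t$. In particular
$\Phi_k\in V_0$, because $\Phi_k(z)$ is $\Theta(0,\bx)/\Theta(0,\bu)$ at
$x_k=z$ and $x_\ell=u_\ell$, $\ell\neq k$. Note also that
$\Phi_k(u_j)=\delta_{jk}$.

\begin{lem}\label{thm:M}
For every $t\in[0,t_*)$, the functions $\cM_k(t,\cdot)$, $1\le k\le N$, are
linearly independent elements of $V_t$. For every $T<t_*$, $\cM_k$ is real,
smooth and bounded on $[0,T]\times\R$, and
$(\partial_t+\frac12\partial_x^2)\cM_k=0$.
\end{lem}

\begin{proof}
For $n\in\Z+N/2$ let $G_n(t,z)=e^{inz-n^2(t_*-t)/2}$. Then
$(\partial_t+\frac12\partial_z^2)G_n=0$ and
\begin{equation}\label{eqn:G}
e^{iN(z+\omega_t/2)}G_n(t,z+\omega_t)=G_{n+N}(t,z),\qquad
\widetilde{\rE}\big[G_n(0,z+i\widetilde b(t))\big]=G_n(t,z).
\end{equation}
An entire function with $f(z+2\pi)=\epsilon f(z)$ has a unique Fourier
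expansion $f=\sum_na_nG_n(t,\cdot)$. By the first identity in (\ref{eqn:G}),
it lies in $V_t$ if and only if
\begin{equation}\label{eqn:a}
a_{n+N}=-\epsilon\,a_n\quad\mbox{for all }n.
\end{equation}
{\it This condition does not involve $t$.}

Expand $\Phi_k=\sum_na_{k,n}G_n(0,\cdot)$. The coefficients satisfy
(\ref{eqn:a}), so they are bounded. Fubini's theorem and the second identity
in (\ref{eqn:G}) give
\[
\cM_k(t,z)=\sum_{n\in\Z+N/2}a_{k,n}G_n(t,z).
\]
Thus $\cM_k(t,\cdot)\in V_t$. The Gaussian decay in $n$ gives boundedness and
permits termwise differentiation. Since $\Phi_k$ is real on $\R$, the
coefficients $a_{k,\pm n}$ are complex conjugates, and $\cM_k$ is real on
$\R$. Since $\Phi_k(u_j)=\delta_{jk}$, the $N$ sequences $(a_{k,n})_n$ are
linearly independent, and so are the functions $\cM_k(t,\cdot)$.
\end{proof}

\begin{prop}\label{thm:D}
We have $(\partial_t+\frac12\Delta)\cD=0$ and $\cD(0,\bu)=1$, and there are
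numbers $c(t)>0$ such that
\begin{equation}\label{eqn:DTheta}
\cD(t,\bx)=c(t)\,\Theta(t,\bx),\qquad t\in[0,t_*),\quad\bx\in\C^N.
\end{equation}
\end{prop}

\begin{proof}
Each of the $N!$ terms of (\ref{eqn:D}) solves the backward heat equation,
and $\cD(0,\bu)=\det[\delta_{jk}]=1$.

Fix $t$, take a point of $\C^N$ at which $\Theta\ne0$, and let one coordinate
$x_j$ vary. Both $\cD$ and $\Theta$ belong to $V_t$ in this variable, so
$\cD/\Theta$ has the periods $2\pi$ and $\omega_t$. Modulo the periods,
$\Theta$ has $N$ zeros counted with multiplicity. Among them are the $N-1$
distinct points $x_\ell$, $\ell\ne j$, at which the determinant $\cD$ vanishes
too. Thus $\cD/\Theta$ is an elliptic function with at most one simple pole
in a cell, and it is constant. All partial derivatives of $\cD/\Theta$
therefore vanish wherever $\Theta\neq0$. This gives (\ref{eqn:DTheta}) on a
ball, and hence on $\C^N$.

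The determinant of linearly independent functions is not identically zero, so
$c(t)\ne0$. As $c(t)=\cD(t,\bu)/\Theta(t,\bu)$ is real and continuous, and
$c(0)>0$, it is positive throughout.
\end{proof}

\section{Determinantal Property of eDYS$^{(2)}$}\label{sec:det}

\subsection{Observables and determinantal martingale representation}

The polytope $\A$ is bounded by $N+2$ walls. The orthogonal reflections in
them are
\begin{equation}\label{eqn:walls}
\begin{array}{ll}
x_j\leftrightarrow x_{j+1}
 &\mbox{for the wall }x_j=x_{j+1},\quad 1\le j<N,\\[2pt]
(x_1,x_N)\mapsto(x_N-2\pi,\,x_1+2\pi)
 &\mbox{for the wall }x_N=x_1+2\pi,\\[2pt]
R_a\bx=\bx-\frac2N(\overline{x}-a)(1,\dots,1)\quad
 &\mbox{for the wall }\overline{x}=a,\quad a\in\{0,2\pi\}.
\end{array}
\end{equation}
{\it Each of them changes the sign of $\cD$.} For the first two types, two
rows of (\ref{eqn:D}) are exchanged, and the shifts contribute
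$\epsilon^2=1$. For $R_a$ we use (\ref{eqn:DTheta}): the differences $x_k-x_j$
are unchanged, and $\theta_t(2a-\overline{x})=-\theta_t(\overline{x})$.

In what follows, $0\le t_1<\dots<t_M\le T<t_*$ are arbitrary.

\begin{df}\label{thm:obs}
An observable is a functional $F(\bx(\cdot))=\prod_{m=1}^Mg_m(\bx(t_m))$,
where each $g_m$ is a bounded measurable function on $\R^N$ which
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] has period $2\pi$ in each variable,
\item[\rm(2)] is symmetric,
\item[\rm(3)] satisfies $g_m\circ R_a=g_m$ almost everywhere for
$a\in\{0,2\pi\}$.
\end{enumerate}
\end{df}

By (1) and (2), $F(\bX)$ depends only on $\Xi$, and we write it as $F(\Xi)$.
In \cite[Definition 4.1]{Kat16} the invariance under reflections of
$\overline{x}$ is expressed through elementary symmetric polynomials.
That formulation implies (3); see Appendix \ref{app:obs}.

Let $\bb=(b_1,\dots,b_N)$ be a BM in $\R^N$ started at $\bu$, with law $\rP$
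and expectation $\rE$.

\begin{prop}\label{thm:DMR}
The SDE (\ref{eqn:SDE}) has a solution on $[0,t_*)$, which is unique and
stays in $\A$. For every observable $F$,
\begin{equation}\label{eqn:DMR}
\E^\xi[F(\Xi)]=\rE\big[F(\bb)\,\cD(T,\bb(T))\big].
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma$ be the exit time of $\bb$ from $\A$. By Proposition \ref{thm:D}
and It\^o's formula,
\[
Z(t)=\cD(t\wedge\sigma,\bb(t\wedge\sigma))=\1(\sigma>t)\,\cD(t,\bb(t)),
\qquad 0\le t\le T,
\]
is a bounded, nonnegative, continuous martingale with $Z(0)=1$. Under the
probability measure $Z(T)\rP$ we have $\sigma>T$ a.s., and Girsanov's theorem
\cite[Sec.~VIII.1]{RY99} says that
\[
\bb(t)-\bu-\int_0^t\frac{d\langle\bb,Z\rangle_s}{Z(s)}
=\bb(t)-\bu-\int_0^t\nabla\log\cD(s,\bb(s))\,ds
\]
is a standard BM. Since $\nabla\log\cD=\nabla\log\Theta$, the process $\bb$
solves (\ref{eqn:SDE}) under this measure. The drift is smooth in
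$[0,T]\times\A$, so the SDE has a unique strong solution up to the exit time
from $\A$. As $T$ is arbitrary, the first assertion follows, and
\[
\E^\xi[F(\Xi)]=\rE\big[F(\bb)\,\cD(T,\bb(T))\,\1(\sigma>T)\big].
\]

It remains to see that $\{\sigma\le T\}$ contributes nothing to
(\ref{eqn:DMR}). On this event, take the first wall in (\ref{eqn:walls})
which contains $\bb(\sigma)$, and reflect the path in it after time $\sigma$.
This map preserves $\sigma$ and, by the strong Markov property, also $\rP$.
It preserves $F(\bb)$ a.s.\ by Definition \ref{thm:obs}, because $\bb(t_m)$
has a density when $t_m>0$. It changes the sign of $\cD(T,\bb(T))$. The
contribution thus equals its own negative.
\end{proof}

\subsection{Spatio-temporal correlations}

For $\bx^{(m)}\in[0,2\pi)^{N_m}$, $1\le m\le M$, put
\begin{equation}\label{eqn:rho}
\rho^\xi(t_1,\bx^{(1)};\dots;t_M,\bx^{(M)})
=\det_{\substack{1\le m,n\le M\\ 1\le j\le N_m,\ 1\le k\le N_n}}
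\Big[\K^\xi\big(t_m,x^{(m)}_j;t_n,x^{(n)}_k\big)\Big].
\end{equation}
For bounded measurable $2\pi$-periodic functions $\chi_1,\dots,\chi_M$, the
Fredholm determinant is the series
\begin{equation}\label{eqn:Fred}
\Det[I+\K^\xi\chi]=\sum_{N_1,\dots,N_M\ge0}\int\prod_{m=1}^M
\bigg\{\frac{d\bx^{(m)}}{N_m!}\prod_{j=1}^{N_m}\chi_m(x^{(m)}_j)\bigg\}
\,\rho^\xi(t_1,\bx^{(1)};\dots;t_M,\bx^{(M)}),
\end{equation}
in which each variable runs over $[0,2\pi)$. If $t_1=0$, then $p(0,x|u_k)$ is
a delta function. This means that the variables at time $t_1$ run over
$\{u_1,\dots,u_N\}$ with the counting measure, and $p(0,x|u_k)=\1(x=u_k)$.
With this convention the proofs below cover $t_1=0$.

\begin{lem}\label{thm:Fred}
For all bounded measurable $2\pi$-periodic $\chi_1,\dots,\chi_M$,
\begin{equation}\label{eqn:GF}
\rE\bigg[\prod_{m=1}^M\prod_{j=1}^N\big\{1+\chi_m(b_j(t_m))\big\}\,
\cD(T,\bb(T))\bigg]=\Det[I+\K^\xi\chi].
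\end{equation}
\end{lem}

\begin{proof}
Let $H$ be the direct sum of the $M$ spaces $L^2$ of the variables at the
times $t_1,\dots,t_M$, and let $\chi$ multiply the $m$-th summand by $\chi_m$.
Define $\sA:\C^N\to H$, $\sB:H\to\C^N$ and $\sL:H\to H$ by the kernels
\begin{gather*}
\sA(m,x;j)=p(t_m,x|u_j),\qquad \sB(k;n,y)=\cM_k(t_n,y),\\
\sL(m,x;n,y)=\1(m>n)\,p(t_m-t_n,x|y).
\end{gather*}
Then $\K^\xi=\sA\sB-\sL$ and $(\sL\chi)^M=0$.

The $b_j$ are independent, so the left side of (\ref{eqn:GF}) is the
determinant of the $N\times N$ matrix
\[
J_{kj}=\rE\bigg[\cM_k(T,b_j(T))\prod_{m=1}^M\big\{1+\chi_m(b_j(t_m))\big\}\bigg].
\]
Expand the product. By Lemma \ref{thm:M}, $\cM_k(t,b_j(t))$ is a martingale.
Hence the term without $\chi$ is $\cM_k(0,u_j)=\delta_{jk}$, and in the term
containing $\chi_{m_1},\dots,\chi_{m_\ell}$, $m_1<\dots<m_\ell$, we may
replace $T$ by $t_{m_\ell}$. The functions with $f(x+2\pi)=\epsilon f(x)$
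include $\cM_k(t,\cdot)$, and they are preserved by multiplication by
$\chi_m$ and by the semigroup of BM. By (\ref{eqn:p}), this semigroup acts on
them through the kernel $p$ on $[0,2\pi)$. So by the Markov property the term
in question is
\[
\int\cM_k(t_{m_\ell},x_\ell)\prod_{\nu=1}^{\ell}
\chi_{m_\nu}(x_\nu)\,p(t_{m_\nu}-t_{m_{\nu-1}},x_\nu|x_{\nu-1})\,dx_\nu,
\qquad t_{m_0}=0,\quad x_0=u_j.
\]
Its sum over $m_1<\dots<m_\ell$ is $(\sB\chi(\sL\chi)^{\ell-1}\sA)_{kj}$.
Therefore
\begin{align*}
\det J=\det\big[I+\sB\chi(I-\sL\chi)^{-1}\sA\big]
&=\Det\big[I+(I-\sL\chi)^{-1}\sA\sB\chi\big]\\
&=\Det\big[I-\sL\chi+\sA\sB\chi\big],
\end{align*}
where in the last step we multiplied by $\Det[I-\sL\chi]=1$.

To justify the last two equalities, replace $p$ in $\sL$ by a partial sum of
its Fourier series (\ref{eqn:p}). Then $\sL\chi$ is nilpotent of finite rank,
and the equalities are linear algebra. The partial sums converge uniformly,
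so Hadamard's inequality lets us pass to the limit in the series
(\ref{eqn:Fred}).
\end{proof}

\begin{thm}[Katori {\cite[Theorem 4.7]{Kat16}}]\label{thm:main}
For every $\bu\in\A$, the process $\Xi$ is determinantal for all observables,
with the correlation kernel (\ref{eqn:K}). That is, the following hold.
\begin{enumerate}
\item[\rm(i)] If the functions $g_m(\bx)=\exp\sum_jf_m(x_j)$ define an
observable, and $\chi_m=e^{f_m}-1$, then
\[
\E^\xi\bigg[\exp\sum_{m=1}^M\int_0^{2\pi}f_m(x)\,\Xi(t_m,dx)\bigg]
=\Det[I+\K^\xi\chi].
\]
\item[\rm(ii)] Let $\phi_m$ be a bounded measurable symmetric function of
$N_m\le N$ variables, with period $2\pi$ in each. If the functions
$g_m(\bx)=\sum_{j_1<\dots<j_{N_m}}\phi_m(x_{j_1},\dots,x_{j_{N_m}})$
define an observable $F$, then, with the determinant (\ref{eqn:rho}),
\begin{equation}\label{eqn:corr}
\E^\xi[F(\Xi)]=\int\prod_{m=1}^M
\bigg\{\frac{d\bx^{(m)}}{N_m!}\,\phi_m(\bx^{(m)})\bigg\}
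\,\rho^\xi(t_1,\bx^{(1)};\dots;t_M,\bx^{(M)}).
\end{equation}
The choice $N_m=N$, $\phi_m=g_m$ covers every observable.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is (\ref{eqn:DMR}) combined with (\ref{eqn:GF}). For (ii), compare
the parts of (\ref{eqn:GF}) which are homogeneous of degree $N_m$ in each
$\chi_m$. They show that $\rE[F(\bb)\cD(T,\bb(T))]$ equals the right side of
(\ref{eqn:corr}) when $\phi_m=\chi_m^{\otimes N_m}$, whether or not $F$ is an
observable. Both expressions are integrals of $\prod_m\phi_m$ against finite
signed measures. By polarization and the monotone class theorem they agree
for all bounded symmetric $\phi_m$. Now apply (\ref{eqn:DMR}).
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The proof separates two facts. The measure $\cD(T,\bb(T))\rP$ is
determinantal for all test functions, and it agrees with the law of
eDYS$^{(2)}$ on observables. We close with two comments on this restriction.

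\medskip\noindent{\bf Remark 1.}
The restriction cannot be removed from the theorem. By (\ref{eqn:K}), the
$N$-point function at one time $t>0$ is
$\rho^\xi(t,\bx)=\det[p(t,x_j|u_k)]\,\cD(t,\bx)$.
Choose $0<y_1<\dots<y_N<2\pi$ with $\overline{y}=0$. The Fourier series
(\ref{eqn:p}) shows that $[p(t,y_j|y_k)]$ is positive definite. So for
$\bu\in\A$ and $\bx$ both close to $\by$, the first factor is positive, while
the second changes sign with $\overline{x}$. For such $\bu$, $\rho^\xi$ takes
negative values, and it is not a correlation function in the unrestricted
sense.

\medskip\noindent{\bf Remark 2.}
For $N\ge3$ the substance of Theorem \ref{thm:main} lies in part (ii).
Indeed, for bounded $f$, each nonzero Fourier frequency of $\sum_jf(x_j)$ has
one nonzero coordinate, and after composition with $R_0$ it has $N$ of them.
So condition (3) forces $f$ to be constant a.e. Part (ii) applies to many
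functionals. For example, $g_m$ may be any bounded symmetric periodic
function of the differences $x_j-x_k$, multiplied by a bounded even
$2\pi$-periodic function of $\overline{x}$.

\appendix

\section{Facts about Jacobi's Theta Function}\label{app:theta}

Our normalization is
\[
\vartheta_1(v;\tau)=2\sum_{n=1}^\infty(-1)^{n-1}e^{\pi i\tau(n-1/2)^2}
\sin\{(2n-1)\pi v\},\qquad\Im\tau>0.
\]
We use only the following properties \cite[Chapter XXI]{WW27}, stated for
$\theta_t$ with $r=1$ and $\omega_t=iN(t_*-t)$. The function $\theta_t$ is
entire and odd, real on $\R$, and positive on $(0,2\pi)$. Its zeros are simple
and form the lattice $2\pi\Z+\omega_t\Z$. It satisfies
\begin{equation}\label{eqn:quasi}
\theta_t(z+2\pi)=-\theta_t(z),\qquad
e^{i(z+\omega_t/2)}\,\theta_t(z+\omega_t)=-\theta_t(z).
\end{equation}

\section{Comparison of the Definitions of Observables}\label{app:obs}

The reflection principle requires the orthogonal reflections $R_a$. In
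\cite[Definition 4.1]{Kat16}, the reflection of $\overline{x}$ is instead
written with the elementary symmetric polynomials $e_2,\dots,e_N$ held fixed.
For the wall $\overline{x}=0$, the condition reads literally
\begin{equation}\label{eqn:lit}
g(\bx)=g(\by)\quad\mbox{if}\quad
\overline{y}=-\overline{x}\in(-2\pi,2\pi)\ \mbox{ and }\
e_k(\by)=e_k(\bx),\ \ 2\le k\le N.
\end{equation}
The next lemma is not used above. It shows that Theorem \ref{thm:main} also
covers this literal reading.

\begin{lem}
If a bounded measurable $g$ satisfies (\ref{eqn:lit}) and conditions
{\rm(1), (2)} of Definition \ref{thm:obs}, then it satisfies {\rm(3)}.
\end{lem}

\begin{proof}
Let $S=\{\bx\in\R^N:|\overline{x}|<2\pi\}$ and
$W=\{\bd\in\R^N:\sum_jd_j=0\}$. Take $\ba\in W\cap2\pi\Z^N$ with distinct
entries. For $\bx$ in a ball contained in $S$ and a large integer $n$,
consider the polynomial
$\prod_k(z-x_k-n\alpha_k)+2\overline{x}z^{N-1}$. It vanishes at
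$z=n\alpha_j+\zeta$ if
\[
(\zeta-x_j)\prod_{k\ne j}\Big(\alpha_j-\alpha_k+\frac{\zeta-x_k}{n}\Big)
+2\overline{x}\Big(\alpha_j+\frac\zeta n\Big)^{N-1}=0.
\]
By the implicit function theorem at $1/n=0$, its roots form a real vector
$n\ba+\psi_n(\bx)$, and $\psi_n$ converges in $C^1$ to
\[
\psi^{\ba}(\bx)=\bx-2\overline{x}\,\bw(\ba),\qquad
w_j(\ba)=\frac{\alpha_j^{N-1}}{\prod_{k\ne j}(\alpha_j-\alpha_k)}.
\]
The sum of the roots shows that $\psi_n$ reverses the sign of $\overline{x}$.
Hence so does $\psi^{\ba}$, which is thus an affine involution of $S$.
Condition (\ref{eqn:lit}), applied to $n\ba+\bx$ and $n\ba+\psi_n(\bx)$, and
periodicity give $g=g\circ\psi_n$. For large $n$ the maps $\psi_n$ are
injective on the ball, with Jacobians bounded away from zero. Approximating
$g$ in $L^1_{\rm loc}$ by continuous functions, we obtain
\begin{equation}\label{eqn:psi}
g=g\circ\psi^{\ba}\quad\mbox{a.e. on }S.
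\end{equation}
Since $\bw$ is continuous and homogeneous of degree zero, (\ref{eqn:psi})
extends to all $\ba\in W$ with distinct entries.

If $N=2$, then $\psi^{\ba}=R_0$ and $R_a\bx=(\pi+a-x_2,\pi+a-x_1)$, so (3)
follows by periodicity. Let $N\ge3$. The vectors $\bd\in W$ such that
$g(\bx+\overline{x}\bd)=g(\bx)$ a.e.\ on $S$ form a closed subgroup $\Gamma$,
which is invariant under permutations. By (\ref{eqn:psi}) it contains all the
vectors $2\bw(\ba)-2\bw(\ba')$. On the convex set
$\{\ba\in W:\alpha_1<\dots<\alpha_N\}$ the function $w_N$ is continuous and
unbounded, so $\Gamma$ is not discrete and contains a line. The symmetric
group acts irreducibly on $W$, whence $\Gamma=W$. By Fubini's theorem and
periodicity, $g(\bx)=\varphi(\overline{x})$ a.e.\ on $\R^N$ for a
$2\pi$-periodic function $\varphi$. By (\ref{eqn:psi}), $\varphi$ is even,
and (3) follows.
\end{proof}

\end{document}
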